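\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,cite,microtype}
\usepackage[margin=34mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Minimum Backlog Problem: A Short Proof by Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the geometric minimum backlog problem (MBP). An \emph{adversary} pours water at total rate one into finitely many \emph{cups} in the plane, and a \emph{player} of unit speed empties each cup that she reaches. She wants a small \emph{backlog}, which is the highest water level that ever occurs.

Polishchuk and Suomela, and Bender et al., showed that she can keep the backlog below $120D$, where $D$ is the diameter of the set of cups, however many cups there are. Their proof combines a harmonic bound for an auxiliary cup game, Few's bound on short tours, an infinite family of coroutines, and a decomposition of time into many scales.

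We prove the bound $108D$ by one induction that needs none of these tools. The player simulates a slightly slower assistant in each quadrant of a bounding square and retraces the four routes with a fixed delay.
\end{abstract}

\section{Introduction}

This paper concerns the \textbf{minimum backlog problem} (\textbf{MBP}), an online problem in which a traveling agent must keep a collection of buffers from filling up. The main theorem of Bender et al.~\cite{mbp} says that in the plane the necessary buffer size depends only on the diameter of the instance. Our purpose is to give a short and elementary proof of that theorem.

\subsection{Motivation}

The MBP models a mobile collector that downloads data from a field of sensors. The total data rate is known, but one cannot predict where the data will appear. Without geometry, the memory needed per sensor grows with the number of sensors, even if every trip takes only one time unit~\cite{ds}. In the plane it does not, and one would like a simple reason for this.

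\subsection{Geometric MBP}

The \textbf{geometric MBP} is played on a finite set $P\subseteq\mathbb{R}^2$ of initially empty \textbf{cups}. Time is continuous, and the two opponents act as follows:
\begin{itemize}
    \item The \textbf{adversary} produces a \textbf{pouring}. By time $t$ he has put a total of $f_p(t)$ units of water into cup $p$. The functions $f_p$ are nonnegative and nondecreasing, and $\sum_{p\in P}f_p(t)=t$. In particular, they are continuous.
    \item The \textbf{player} follows a route of speed at most~$1$ and empties every cup on it. Her route up to time $t$ may depend only on the pouring up to time~$t$.
\end{itemize}
A strategy has \textbf{backlog} at most $B$ if, for every pouring, no cup ever holds more than $B$ units. Our strategies are deterministic, so this covers an adversary who reacts to the player's moves. Allowing the player to wait is only a convenience, as she could instead pace back and forth.

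\subsection{Results}

We write $D$ for the diameter of $P$. Then $P$ lies in an axis-parallel square of side~$D$.

\begin{theorem}\label{thm:main}
    In the geometric MBP, the player has a strategy with backlog at most $108D$, for any number of cups. She may start at any point of a square of side $D$ that contains~$P$.
\end{theorem}

If she has to start at distance $\delta$ from the square, she first walks there, which adds at most $\delta$ to the backlog. The theorem is tight up to the constant, since the adversary forces $\Omega(D)$ by splitting the water evenly between two cups at distance~$D$~\cite{mbp}.

The idea of the proof is as follows. A quadrant has half the side length of the square, so an assistant who serves it at $3/4$ of the speed should need only $\frac12\cdot\frac43=\frac23$ of the backlog. An assistant has to move only while water is entering his quadrant. Hence the player can do the work of all four assistants in $3/4$ of her time, and she can spend the last quarter on traveling between them. This makes her late by $O(D)$, and so we arrive at the recurrence
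\[
    B \,=\, \tfrac23 B + O(D).
\]
Sections \ref{sec:prelim}--\ref{sec:analysis} give the complete proof, which uses no outside results.

\section{Background and Related Work}

Cup emptying was used by Dietz and Sleator~\cite{ds} to deamortize data structures. In their game the player may empty any one of $N$ cups in each round, and the optimal backlog is $\Theta(\log N)$. Later work treats, among other variants, several processors~\cite{bfk} and imprecise information on the water levels~\cite{jkl}; in these games the player does not travel. Travel times do appear in the continuous bamboo garden trimming problem of G\k{a}sieniec et al.~\cite{bamboo}, but there each cup fills at a fixed and known rate.

The MBP was introduced by Bender et al.~\cite{mbp07}, and the $O(D)$ bound in the plane is due to Polishchuk and Suomela~\cite{ps}. The article~\cite{mbp} merges these two papers and is the work closest to ours. (It also proves a hardness result for a different, localized game, which we do not consider.) Its strategy has one coroutine for each time scale. Coroutine $i$ periodically visits $25^i$ cups along a tour supplied by a theorem of Few~\cite{few}, and it is interrupted by all faster coroutines. The analysis extends the Dietz--Sleator bound to a player who empties many cups per round and applies this to each coroutine. It then cuts the past into periods according to a modified decimal expansion of the current time, and sums their contributions to obtain $120D$. We are not aware of another proof in the literature.

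Our proof recurses on space instead of time, and our player never ranks the cups by their contents. The individual devices have well-known relatives. The subdivision is a quadtree~\cite{fb}, and joining routes computed in separate cells is familiar from Karp's partitioning algorithms for the traveling salesman problem~\cite{karp}. Serving queues in cyclic order, with spare capacity paying for the changeovers, is standard in polling systems~\cite{takagi}. Our local clocks resemble the reference times of hierarchical fair queueing~\cite{bz}, where each node measures time by the service that it has received. What we add is the observation that, in the MBP, these devices fit together into a contracting recurrence.

\section{Preliminary Observations}\label{sec:prelim}

A \emph{gap} of a route at a cup $p$ is an open time interval during which the route does not visit~$p$. A cup holds exactly what it has received since its last visit, or since time~$0$ if there was none. Thus a strategy has backlog at most $B$ if and only if each cup receives at most $B$ units during each of its gaps.

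We will consider strategies with speed limits other than~$1$. A strategy for a subset of the cups can be run on a \emph{local clock}, which shows the amount of water poured into that subset so far.

\begin{lemma}\label{lem:clock}
    Let $\emptyset\ne Q\subseteq P$. Suppose that the game on $Q$ has a strategy of speed at most $w$ and backlog at most $B$ that stays in a region $R$. Then in the game on $P$ one can follow, online, a route in $R$ such that:
    \begin{enumerate}
        \item[(a)] In any time interval in which $Q$ receives $x$ units of water, the route has length at most $wx$.
        \item[(b)] Each cup of $Q$ receives at most $B$ units during each of its gaps.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The local clock $u(t)=\sum_{p\in Q}f_p(t)$ is continuous and nondecreasing. For $p\in Q$, put $g_p(u(t))=f_p(t)$. This is well defined, because $f_p$ is constant on any interval on which $u$ is constant. Since $\sum_{p\in Q}g_p(x)=x$, the functions $g_p$ form a pouring for $Q$, or an initial part of one. Let $\gamma$ be the route with which the given strategy answers it. We follow $t\mapsto\gamma(u(t))$, which depends only on the pouring up to time~$t$.

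    Property (a) is the speed limit of $\gamma$. For (b), let $(t_1,t_2)$ be a gap of our route at $p$. Then $\gamma$ does not visit $p$ during $(u(t_1),u(t_2))$, and hence
    \[
        f_p(t_2)-f_p(t_1) \,=\, g_p(u(t_2))-g_p(u(t_1)) \,\le\, B. \qedhere
    \]
\end{proof}

\section{Geometric MBP: Player's Strategy}\label{sec:strategy}

Theorem~\ref{thm:main} is the case $s=D$, $v=1$ of the following statement.

\begin{proposition}\label{prop:square}
    Let $P$ lie in a closed square $S$ of side $s$, and let $v>0$. From any starting point in $S$, there is a strategy of speed at most $v$ that stays in $S$ and has backlog at most $108s/v$.
\end{proposition}

We use induction on the least $h\ge0$ such that, when $S$ is cut into $4^h$ equal closed squares, none of them contains two cups. Such an $h$ exists because $P$ is finite. If $h=0$, the player walks to the only cup and stays there, so the backlog is at most $\sqrt2\,s/v$. From now on, let $h\ge1$.

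\subsection{Assistants}

Let $S_1,S_2,S_3,S_4$ be the closed quadrants of $S$ in cyclic order, numbered so that the player starts in~$S_4$. Partition $P$ into sets $P_j\subseteq S_j$. By the induction hypothesis, each nonempty $P_j$ has a strategy of speed at most $3v/4$ that stays in $S_j$ and has backlog at most
\begin{equation}\label{eq:assistant}
    108\cdot\frac{s/2}{3v/4} \,=\, \frac{72s}{v}.
\end{equation}
\emph{Assistant $j$} follows the route that Lemma~\ref{lem:clock} derives from this strategy. If $P_j$ is empty, he stands still somewhere in~$S_j$. The assistants exist only in the player's simulation. Their routes are determined by the pouring and take no account of which cups she has really emptied.

\subsection{Phases}

Let $T=18s/v$, and call the time interval $[kT,(k+1)T]$ \emph{phase $k$}. The player waits during phase~$0$. In each phase $k\ge1$ she does the following at speed $v$, for $j=1,2,3,4$ in turn:
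\begin{enumerate}
    \item Walk straight to the point where assistant $j$ began phase $k-1$.
    \item Retrace the route that he took during phase $k-1$.
\end{enumerate}
She then waits, in $S_4$, until the phase ends. This strategy uses only the past and stays in~$S$.

We check that the work fits into one phase. Exactly $T$ units of water were poured during phase $k-1$, so by Lemma~\ref{lem:clock}(a) the four retraced routes have \emph{total} length at most $\frac34vT=13.5s$. Each straight walk joins two adjacent quadrants. It therefore lies in an $s\times s/2$ rectangle and has length at most $\sqrt5\,s/2$. Altogether the player covers at most
\[
    13.5s+2\sqrt5\,s \,<\, 18s \,=\, vT,
\]
as required.

\section{Geometric MBP: Analysis}\label{sec:analysis}

Every visit by an assistant is repeated by the player in the next phase. So if an assistant visits a cup at time $t$, the player visits it during $[t,t+2T]$.

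Let $(t_1,t_2)$ be a gap of the player at a cup $p\in P_j$. If $t_2-t_1\le 2T$, then $p$ receives at most $2T=36s/v$ units during the gap. Otherwise, $(t_1,t_2-2T)$ is a gap of assistant $j$ at~$p$. By Lemma~\ref{lem:clock}(b) and~\eqref{eq:assistant}, the cup receives at most $72s/v$ units during that interval, and it receives at most $2T$ units in the remaining time. In both cases the total is at most
\[
    \frac{72s}{v}+\frac{36s}{v} \,=\, \frac{108s}{v}.
\]
This completes the induction and proves Proposition~\ref{prop:square} and Theorem~\ref{thm:main}. \qed

\section{Conclusions}

We have derived the $O(D)$ bound for the geometric MBP from one geometric fact: a square splits into a bounded number of squares of half the size. Accordingly, the same proof works in $\mathbb{R}^d$. There are then $2^d$ assistants, and each straight walk has length at most $\sqrt d\,s$, so phases of length $T=4\cdot2^d\sqrt d\,s/v$ suffice. The induction gives backlog at most $6T$, because $\frac23\cdot6T+2T=6T$.

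We have not tried to optimize the constant. It would be interesting to know the least $c$ for which the player can guarantee backlog $cD$ on every finite planar set.

\end{document}
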